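\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newcommand{\snr}{\mathit{snr}}
\newcommand{\mmse}{\mathit{mmse}}
\newcommand{\ammse}{\overline{\mathit{mmse}}}
\newcommand{\re}{\mathcal{R}}
\newcommand{\im}{\mathcal{I}}

\begin{document}
\title{Coherent Fading Channels with Discrete Inputs: The High-SNR Expansion of the Average MMSE from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ramos and Rodrigues that expands, to all orders at high signal-to-noise ratio, the average minimum mean-squared error (MMSE) of a coherent fading channel with a finitely supported input. The original proof rests on Parseval's formula for Mellin transforms, analytic continuation and the displacement of a contour. The present one rests on a weighted inequality in which the signal-to-noise ratio factors out of the remainder. The theorem also admits an oscillating factor in the expansion of the fading density, and this case is settled by the nonnegativity of the density. Three of the four original hypotheses turn out to be unnecessary, and the remainder is bounded at every signal-to-noise ratio. The same inequality gives the leading high-$\snr$ term for continuous inputs and the low-$\snr$ expansion.
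\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} practical transmitter draws its symbols from a finite constellation. Over an ergodic fading channel whose state is known only to the receiver, the rate it can sustain is the mutual information averaged over the fading law. This average seldom has a closed form, so it is usually studied through its asymptotics.

A convenient route passes through the minimum mean-squared error (MMSE), which is the derivative of the mutual information with respect to the signal-to-noise ratio (SNR)~\cite{GSV,LTV}. Ramos and Rodrigues~\cite[Theorem III.1]{RR} obtained the complete high-SNR expansion of the average MMSE for every finitely supported input and a broad class of fading laws. Related expansions are known for multiple-antenna, mixture-gamma and keyhole channels~\cite{Rod,Ouyang1,Ouyang2}. The proof in~\cite{RR} verifies six groups of requirements for a general theorem of Bleistein and Handelsman~\cite[Theorem 4.4]{BH}. That theorem writes the average as a contour integral, continues two Mellin transforms and collects residues.

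There is also a real-variable tradition, to which this paper is indebted. Subtracting the expansion at the origin and integrating it term by term is the idea of Watson's lemma~\cite{Olver}. It has been extended to general kernels by Wong~\cite{Wong} and L\'opez~\cite{Lopez}, and in the singular asymptotics lemma of Br\"uning and Seeley~\cite{BS,GG}. Remainders that are integrable against a power weight appear in Lesch's treatment of that lemma~\cite[Section 2.1]{Lesch}. In communications, the use of the fading density near the origin to predict high-SNR performance is familiar from Wang and Giannakis~\cite{WG}. We claim no novelty for these ideas.

In this paper, we reduce the theorem to one inequality of this kind, and quote none of the general results above. The usual Watson-type argument cuts the integral and estimates, as functions of the SNR, a local remainder, the tail of the integrand and the tails of the subtracted terms. Here the SNR factors out at once, and it remains only to see that one integral converges. The case in which the subtracted terms would be oscillatory integrals is removed by a sign argument.

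The paper contributes:
\begin{itemize}
\item A proof of all cases of~\cite[Theorem III.1]{RR} by elementary calculus, including the required bound on the MMSE.
\item The removal of the three hypotheses on the Mellin transform of the fading density, together with a non-asymptotic bound on the remainder.
\item Short derivations, from the same inequality, of the leading term for continuous inputs and of the low-SNR expansion.
\end{itemize}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:high} states the main theorem, whose entire proof is Appendix~\ref{app:main}. Sections~\ref{sec:low} and~\ref{sec:gen} give by-products on which that proof does not depend, and Section~\ref{sec:concl} concludes.

\subsection{Notation}
Real and imaginary parts are written $\re(\cdot)$ and $\im(\cdot)$, and logarithms are natural. The Mellin transform of $g$ is $M[g;z]:=\int_0^\infty u^{z-1}g(u)\,du$, and $M^{(l)}[g;z]$ is its $l$-th derivative in $z$.

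Asymptotic series have the same meaning as in~\cite{RR}. Thus $g\sim\sum_j c_j\phi_j$ says that $\phi_{j+1}=o(\phi_j)$ and $g-\sum_{j\le J}c_j\phi_j=O(\phi_{J+1})$ for every $J$. In a series of powers and logarithms, the terms that share a power are listed by decreasing degree of the logarithm. This definition forces the real parts of the exponents to be strictly monotone; Section~\ref{sec:gen} allows ties as well. Terms with zero coefficient are omitted.

\section{Model and Definitions}
\label{sec:model}
The channel is
\begin{equation}
y=\sqrt{\snr}\,hx+n,
\label{eq:channel}
\end{equation}
with independent complex input $x$, gain $h$ and noise $n\sim\mathcal{CN}(0,1)$. The receiver observes $y$ and $h$. The modulus $|h|$ has a density $f_{|h|}\ge0$, and $E\{|h|^2\}<\infty$.

The \emph{canonical} MMSE and mutual information are those of the unfaded channel $y_u=\sqrt u\,x+n$:
\[
\mmse(u):=E\{|x-E\{x|y_u\}|^2\},\qquad I(u):=I(x;y_u).
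\]
The average MMSE in estimating $hx$ in \eqref{eq:channel} and the average mutual information are
\[
\ammse(\snr)=E\{|h|^2\mmse(\snr|h|^2)\},\qquad \overline I(\snr)=E\{I(\snr|h|^2)\}.
\]
Put $f(t):=\frac12\sqrt t\,f_{|h|}(\sqrt t)$. Since $f(t)/t$ is the density of $|h|^2$,
\begin{equation}
f\ge0,\qquad \int_0^\infty \frac{f(t)}{t}\,dt=1,\qquad \int_0^\infty f(t)\,dt=E\{|h|^2\}<\infty,
\label{eq:f}
\end{equation}
and
\begin{equation}
\ammse(\snr)=\int_0^\infty f(t)\,\mmse(\snr\cdot t)\,dt.
\label{eq:rep}
\end{equation}

\section{High-snr Regime}
\label{sec:high}
Let $r$ and $k$ be measurable functions, let $b$ be real and let $s>0$. Writing $|r(t)k(st)|=s^{-b}\cdot(st)^b|k(st)|\cdot t^{-b}|r(t)|$ and integrating gives
\begin{equation}
\int_0^\infty|r(t)k(st)|\,dt\;\le\; s^{-b}\,\Big(\sup_{u>0}u^b|k(u)|\Big)\int_0^\infty t^{-b}|r(t)|\,dt .
\label{eq:key}
\end{equation}
Each expansion in this paper comes from a choice of $r$, $k$ and $b$ that makes the right-hand side finite.

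\subsection{Discrete Inputs}
Let $x$ have finite support, with minimum distance $d$ and diameter $D$. We assume at least two points, since otherwise the MMSE vanishes identically.

\begin{thm}
\label{thm:main}
Let the input of \eqref{eq:channel} have finite support, and suppose that
\begin{equation}
f(t)\sim\exp(-qt^{-\mu})\sum_{m=0}^{\infty}\sum_{n=0}^{\overline N(m)}p_{mn}t^{a_m}(\log t)^n,\qquad t\to0^+,
\label{eq:hyp}
\end{equation}
where $\re(q)\ge0$, $\mu>0$, $\overline N(m)<\infty$, $p_{mn}\in\mathbb C$ and $\re(a_m)\uparrow+\infty$. Write $P_L(t):=\sum_{m<L}\sum_n p_{mn}t^{a_m}(\log t)^n$.
\begin{enumerate}
\item If $q=0$, then $\ammse(\snr)\sim\sum_{m=0}^\infty T_m(\snr)$ as $\snr\to+\infty$, where
\[
T_m(\snr):=\snr^{-1-a_m}\sum_{n=0}^{\overline N(m)}p_{mn}\sum_{j=0}^n\binom nj(-\log\snr)^jM^{(n-j)}[\mmse;1+a_m].
\]
More precisely, let $b>0$ differ from all the numbers $1+\re(a_m)$, and let $L$ count those that are smaller than $b$. Then $A_b:=\int_0^\infty t^{-b}|f(t)-P_L(t)|\,dt$ is finite and, for every $\snr>0$,
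\begin{equation}
\Big|\ammse(\snr)-\sum_{m<L}T_m(\snr)\Big|\le A_bD^2\left(\frac{4b}{e\,d^2\,\snr}\right)^{b}.
\label{eq:bound}
\end{equation}
\item If $q\neq0$, then $\ammse(\snr)=o(\snr^{-R})$ as $\snr\to+\infty$, for every $R>0$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The two asymptotic conclusions are those of~\cite[Theorem III.1]{RR}. That theorem assumes \eqref{eq:hyp} and three further conditions: the transform $M[f;\cdot]$ has a nonempty strip of convergence, the strip is suitably located, and the continued transform decays quadratically along vertical lines. The last condition is a real restriction. By Fourier inversion it makes $f$ equal almost everywhere to a continuous function, so it excludes densities with a jump. Theorem~\ref{thm:main} covers such densities.

To apply the theorem it is now enough to expand the density at the origin. In particular, the Ricean case needs no transform of a Bessel function.

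\begin{cor}
\label{cor:models}
Let the input have finite support and entropy $H(x)$, and let $f(t)\sim\sum_{m\ge0}c_mt^{\kappa+m}$ as $t\to0^+$, with $\kappa>0$. Then, as $\snr\to+\infty$,
\[
\ammse(\snr)\sim\sum_{m=0}^\infty\frac{c_mM[\mmse;1+\kappa+m]}{\snr^{1+\kappa+m}},\qquad
H(x)-\overline I(\snr)\sim\sum_{m=0}^\infty\frac{c_mM[\mmse;1+\kappa+m]}{(\kappa+m)\,\snr^{\kappa+m}}.
\]
For Rayleigh or Ricean fading, $h\sim\mathcal{CN}(v,2\sigma^2)$, this holds with
\[
\kappa=1,\qquad c_m=e^{-|v|^2/(2\sigma^2)}\sum_{l=0}^m\frac{(-1)^{m-l}|v|^{2l}}{(m-l)!\,(l!)^2(2\sigma^2)^{m+l+1}}.
\]
For Nakagami fading with shape $\nu$ and spread $w$, it holds with $\kappa=\nu$ and $c_m=(-1)^m(\nu/w)^{\nu+m}/(m!\,\Gamma(\nu))$.
\end{cor}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}

For an equiprobable input, $H(x)$ is the logarithm of the size of the constellation, and these are the expansions of~\cite[Corollaries III.2--III.5]{RR}.

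\subsection{Continuous Inputs}
When the canonical MMSE decays only like a power, we subtract from it and leave the density alone.

\begin{thm}
\label{thm:cont}
Let the input have finite power, and suppose that $\mmse(u)=\zeta/u+O(u^{-\beta})$ as $u\to+\infty$. If $1<R\le\beta$ and $\int_0^\infty t^{-R}f(t)\,dt<\infty$, then
\[
\ammse(\snr)=\zeta/\snr+O(\snr^{-R}),\qquad\snr\to+\infty.
\]
Under \eqref{eq:hyp}, the integral is finite for $1<R<1+\re(a_0)$ if $q=0$, and for all $R>1$ if $q\ne0$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:other}.
\end{IEEEproof}

For $\infty$-PSK, $\infty$-PAM and $\infty$-QAM, the values of $(\zeta,\beta)$ that~\cite{RR} takes from~\cite{LTV} are $(\frac12,2)$, $(\frac12,\frac32)$ and $(1,\frac32)$. They give the corresponding parts of~\cite[Theorem III.7]{RR}, because $M[f;0]=1$. A standard Gaussian input has $(\zeta,\beta)=(1,2)$. We do not rederive the higher-order terms found in~\cite{RR} for that input.

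\section{Low-snr Regime}
\label{sec:low}
The opposite regime corresponds to a negative $b$ in \eqref{eq:key}.

\begin{thm}
\label{thm:low}
Let the input have finite power, and let $N\ge1$. Suppose that $\mmse(u)=\sum_{m<N}k_mu^m+O(u^N)$ as $u\to0^+$, and that $E\{|h|^{2N+2}\}<\infty$. Then
\[
\ammse(\snr)=\sum_{m<N}k_mE\{|h|^{2m+2}\}\,\snr^m+O(\snr^N),\qquad\snr\to0^+.
\]
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:other}.
\end{IEEEproof}

Since $E\{|h|^{2m+2}\}=M[f;m+1]$, this is the expansion of~\cite[Theorem IV.1]{RR}. There, the Taylor expansion of the canonical MMSE is taken from~\cite{GWSV}, and the assumed decay of $f$ makes all moments of $|h|$ finite.

\section{Generalizations}
\label{sec:gen}
With several receive antennas, $\|\boldsymbol h\|$ takes the place of $|h|$ in \eqref{eq:f} and \eqref{eq:rep}, and the general statements above hold with the same proofs.

One may also wish to admit exponents with equal real parts, as in $f(t)=t(2+\cos\log t)$ near the origin. The terms then no longer form an asymptotic scale, but the following consequence of \eqref{eq:hyp} still makes sense:
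\begin{equation}
f(t)=\exp(-qt^{-\mu})\big(P_L(t)+O(t^\rho)\big),\quad t\to0^+,\qquad\text{for all }L\ge0\text{ and }\rho<\re(a_L).
\label{eq:weak}
\end{equation}

\begin{thm}
\label{thm:ties}
In Theorem~\ref{thm:main}, let the $a_m$ be distinct, with nondecreasing real parts tending to $+\infty$, and replace \eqref{eq:hyp} by \eqref{eq:weak}. Then \eqref{eq:bound} holds with $A_b<\infty$ if $q=0$, and conclusion 2) holds if $q\ne0$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:ties}.
\end{IEEEproof}

\section{Conclusions}
\label{sec:concl}
The high-SNR theorem of Ramos and Rodrigues depends on two facts: the canonical MMSE of a finite constellation decays faster than every power, and $f$ is nonnegative with the finite integrals \eqref{eq:f}. The Mellin transform enters only through the coefficients, by a change of variable, and none of its theory is needed.

\appendices
\section{Proof of Theorem~\ref{thm:main}}
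\label{app:main}
Write $s:=\snr$. We use \eqref{eq:hyp} in the form \eqref{eq:weak}, which follows from it because a power of $\log t$ is absorbed by any loss in the exponent.

\subsection{The canonical MMSE}
Estimate $x$ by the point of the support nearest to $y_u/\sqrt u=x+n/\sqrt u$. The error is at most $D$, and it is zero unless $|n|^2\ge d^2u/4$. Since $|n|^2$ is exponential with mean one, and the conditional mean is the best estimator,
\begin{equation}
\mmse(u)\le D^2e^{-d^2u/4},\qquad\text{so that}\qquad\sup_{u>0}u^b\,\mmse(u)\le D^2\left(\frac{4b}{ed^2}\right)^b\quad(b>0).
\label{eq:kernel}
\end{equation}
For $\re(a)>-1$, this bound allows differentiation of $M[\mmse;z]$ under the integral sign at $z=1+a$. The substitution $u=st$ and the binomial theorem then give
\begin{align}
\int_0^\infty t^a(\log t)^n\mmse(st)\,dt
&=s^{-1-a}\int_0^\infty u^a(\log u-\log s)^n\mmse(u)\,du\nonumber\\
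&=s^{-1-a}\sum_{j=0}^n\binom nj(-\log s)^jM^{(n-j)}[\mmse;1+a],
\label{eq:term}
\end{align}
and all these integrals converge absolutely.

\subsection{The leading term of $f$}
\label{app:lead}
We claim that:
\begin{enumerate}
\item[(i)] if $q=0$, then $\re(a_m)>0$ whenever $p_{mn}\neq0$;
\item[(ii)] if $q\ne0$, then $f(t)=O(t^\rho)$ as $t\to0^+$, for every $\rho$.
\end{enumerate}
Both claims are immediate from \eqref{eq:weak} if $\re(q)>0$, or if all the $p_{mn}$ vanish. In the remaining case $\re(q)=0$, and we choose $p_{mn}\ne0$ with $m$ smallest and then $n$ largest. Taking $L=m+1$ and $\re(a_m)<\rho<\re(a_{m+1})$ in \eqref{eq:weak} gives
\[
f(t)=(1+o(1))\,g(t),\qquad g(t):=p_{mn}\exp(-qt^{-\mu})\,t^{a_m}(\log t)^n .
\]
Here $|g(t)|=|p_{mn}|\,t^{\re(a_m)}|\log t|^n$. Since $f(t)/t$ is integrable, $\re(a_m)>0$, which proves (i).

On $(0,1)$, the argument of $g(t)$ is a constant plus $-\im(q)t^{-\mu}+\im(a_m)\log t$. If $q\ne0$, this is continuous and unbounded as $t\to0^+$, so $g(t)$ is real and negative at points arbitrarily close to $0$. That contradicts $f\ge0$. Hence the remaining case cannot occur for $q\ne0$, which proves (ii).

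\subsection{Case $q=0$}
Let $b$ and $L$ be as in the statement, and put $r:=f-P_L$. Since $b-1<\re(a_L)$, \eqref{eq:weak} gives $r(t)=O(t^\rho)$ for some $\rho>b-1$. So $t^{-b}r(t)$ is integrable near $0$. Away from $0$, the function $t^{-b}f(t)$ is integrable by \eqref{eq:f}. So is $t^{-b}P_L(t)$, because $\re(a_m)-b<-1$ for $m<L$. Thus $A_b<\infty$.

By (i), \eqref{eq:term} applies to each term of $P_L$. Subtracting these terms from \eqref{eq:rep} leaves
\[
\ammse(s)-\sum_{m<L}T_m(s)=\int_0^\infty r(t)\,\mmse(st)\,dt ,
\]
and \eqref{eq:key} with \eqref{eq:kernel} gives \eqref{eq:bound}.

Now truncate the series just before any term $s^{-1-a_m}(\log s)^j$, and choose $b>1+\re(a_m)$. By \eqref{eq:bound}, the error consists of finitely many omitted terms plus $O(s^{-b})$. It is therefore $O(s^{-1-a_m}(\log s)^j)$, as the asymptotic expansion requires.

\subsection{Case $q\ne0$}
By (ii) and \eqref{eq:f}, $t^{-b}f(t)$ is integrable on $(0,\infty)$ for every $b>0$. Taking $r=f$, $k=\mmse$ and $b=R+1$ in \eqref{eq:key} gives $\ammse(s)=O(s^{-R-1})=o(s^{-R})$. \hfill\IEEEQED

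\section{Proof of Corollary~\ref{cor:models}}
\label{app:cor}
The first expansion is Theorem~\ref{thm:main} with $q=0$, $a_m=\kappa+m$ and $\overline N(m)=0$. For a finitely supported input, $I'(u)=\mmse(u)$ and $I(u)\to H(x)$ as $u\to+\infty$~\cite{GSV}. Tonelli's theorem then gives
\[
H(x)-\overline I(\snr)=E\Big\{\int_{\snr|h|^2}^\infty\mmse(u)\,du\Big\}=\int_{\snr}^\infty\ammse(s)\,ds .
\]
Integrating each truncation of the first expansion, with its remainder, yields the second. The listed $c_m$ are the coefficients of the power series expansions of
\[
f(t)=\frac{t}{2\sigma^2}\,e^{-(t+|v|^2)/(2\sigma^2)}\sum_{l=0}^\infty\frac{(|v|^2t)^l}{(l!)^2(2\sigma^2)^{2l}}
\qquad\text{and}\qquad
f(t)=\frac{(\nu/w)^\nu}{\Gamma(\nu)}\,t^\nu e^{-\nu t/w},
\]
respectively. \hfill\IEEEQED

\section{Proof of Theorems~\ref{thm:cont} and~\ref{thm:low}}
\label{app:other}
In both theorems, $\mmse$ is bounded by the power of the input.

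For Theorem~\ref{thm:cont}, let $k(u):=\mmse(u)-\zeta/u$. Then $u^R|k(u)|$ is bounded on $(0,\infty)$, because $1<R\le\beta$. By \eqref{eq:f}, the term $\zeta/u$ contributes exactly $\zeta/\snr$ to \eqref{eq:rep}. Now apply \eqref{eq:key} with $r=f$ and $b=R$. The last assertion of the theorem follows from \eqref{eq:f}, together with \eqref{eq:weak} for $L=0$ when $q=0$, and with (ii) of Appendix~\ref{app:main} when $q\neq0$.

For Theorem~\ref{thm:low}, let $k(u):=\mmse(u)-\sum_{m<N}k_mu^m$. Then $u^{-N}|k(u)|$ is bounded on $(0,\infty)$. Since $\int_0^\infty t^mf(t)\,dt=E\{|h|^{2m+2}\}$ is finite for $0\le m\le N$, the result follows from \eqref{eq:key} with $r=f$ and $b=-N$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:ties}}
\label{app:ties}
In the proof of \eqref{eq:bound} and of conclusion 2), strict monotonicity was used only to establish (i) and (ii). We prove these again without it.

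\subsection{Claim (i)}
Let $q=0$, and let $Q$ be the sum of the terms with $\re(a_m)\le0$. By \eqref{eq:weak} and \eqref{eq:f}, $Q(t)/t$ is integrable on $(0,1)$. Hence $\int_0^1t^{z-1}Q(t)\,dt$ is bounded and holomorphic on $\re(z)>0$. For large $\re(z)$ it equals the rational function
\[
\sum_{m:\,\re(a_m)\le0}\ \sum_n\frac{(-1)^nn!\,p_{mn}}{(z+a_m)^{n+1}},
\]
which therefore has no pole in $\re(z)\ge0$. The points $-a_m$ are distinct and lie in that closed half-plane, so all these $p_{mn}$ vanish.

\subsection{Claim (ii)}
The case $\re(q)>0$ is again immediate, so let $q\neq0$ be purely imaginary. Put $\tau:=\pi/|q|$, so that $e^{-q\tau}=-1$, and put $F(\xi):=f(\xi^{-1/\mu})$. Fix $R>0$. For large enough $L$, \eqref{eq:weak} gives
\[
F(\xi)=e^{-q\xi}G(\xi)+O(\xi^{-R}),\quad\xi\to+\infty,\qquad G(\xi):=P_L(\xi^{-1/\mu}).
\]
The function $G$ is a finite sum of powers times powers of logarithms. So there is a constant $B$ such that $G^{(l)}(\xi)=O(\xi^{B-l})$ for each $l\ge0$. Since $F\ge0$,
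\[
F(\xi)\le\sum_{j=0}^l\binom ljF(\xi+j\tau)=e^{-q\xi}\sum_{j=0}^l(-1)^j\binom ljG(\xi+j\tau)+O(\xi^{-R}).
\]
Up to sign, the last sum is an $l$-th finite difference of $G$. Its modulus is thus at most $\tau^l\sup_{[\xi,\xi+l\tau]}|G^{(l)}|=O(\xi^{B-l})$. Choosing $l\ge B+R$ gives $F(\xi)=O(\xi^{-R})$, that is, $f(t)=O(t^{\mu R})$. Since $R$ is arbitrary, (ii) follows. \hfill\IEEEQED

\end{document}
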